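# Strata of a reductive group and reduction modulo $p$

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be an affine algebraic group over an algebraically closed field $k$, with reductive identity component $G^0$ and Weyl group $W$. A connected component $D$ of $G$ acts on $W$ by an automorphism $\gamma$, whose fixed group we write $W^D$. Lusztig [L21], extending his work [L15] on connected groups, attached to each $g\in D$ an irreducible representation $E_g$ of $W^D$. The fibres of $g\mapsto E_g$ are the Strata of $D$. His main theorem [L21, 1.15] says that the set $\mathcal S_2(G,D)=\{E_g;\ g\in D\}$ depends only on $(W,\gamma)$. It is proved by determining this set in every type and characteristic and comparing the answers.

We give a proof in which the set is never determined. The representation $E_g$ is generated by the volume polynomial of a component of the Springer fibre of $g$. Hence it is unchanged by any reduction modulo $p$ which preserves the dimension of the conjugacy class. Taking closures of classes then shows, without cases, that every Stratum in characteristic $0$ survives in characteristic $p$. The converse reduces to one inequality for the number of unipotent classes. Finally, the special isogenies show that root lengths do not matter.

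The argument covers connected and disconnected groups together. It needs no table of the Springer correspondence in positive characteristic, no classification of semisimple classes, and no table of $j$-induction in types ${}^2E_6$, ${}^3D_4$. It is not case-free. The inequality is checked in §3 from the classification of unipotent classes and two facts in characteristic $0$: the Springer correspondence for classical groups, and a list of eleven representations for connected exceptional groups.

**0.2.** Several ingredients have precedents. Polynomial models of Springer representations are due to Joseph [J84] and Hotta [H84], and Kato [K08] used them in his study of deformations of nilpotent cones. For $D=G^0$, Proposition 1.3 is a form of [L15, 2.2]. For connected groups, the link between unipotent classes in characteristic $p$ and elements of $p$-power order in characteristic $0$ was found by Lusztig [L05, 1.4] from the explicit Springer correspondence; see also [Sp82, III.5.2]. Sections with centralizers of constant dimension were studied by McNinch [Mc08] and Cotner [C22], mainly in good characteristic. In [C26] regular unipotent elements are lifted to sections which need not be unipotent. The reductions in 1.4 are those of [L04, §12].

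**0.3.** *Notation.* A class is a $G^0$-conjugacy class, and $g=g_sg_u$ is the Jordan decomposition. Cohomology has coefficients in $\bar{\mathbf Q}_l$, with $l$ invertible in $k$; Tate twists are omitted. Representations of Weyl groups are defined over $\mathbf Q$, so they are self-dual and do not depend on $l$. For an irreducible one $E$, let $b_E$ be the first degree in which $E$ occurs in the symmetric algebra of the reflection representation.

## Contents

1. Volume polynomials.
2. Bipartitions.
3. Counting unipotent classes.
4. Proof of Theorem 1.6.
5. Further remarks.

## 1. Volume polynomials

**1.1.** Let $\mathcal B$ be the flag variety of $G^0$. Fix $B_0=TU\in\mathcal B$, with $T$ a maximal torus and $U$ the unipotent radical. The elements of $D$ which normalize $T$ and $B_0$ form a $T$-coset $S$. They all induce the same automorphism $\gamma$ of $T$, of finite order. Put
$$T_1=(T^\gamma)^0,\qquad T_2=\{t\gamma(t)^{-1};\ t\in T\},\qquad X=\mathbf Q\otimes\operatorname{Hom}(T,k^*),\qquad V=X/(1-\gamma)X .$$
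Then $T=T_1T_2$ and $V=\mathbf Q\otimes\operatorname{Hom}(T_1,k^*)$. Up to a trivial summand, $V$ is the reflection representation of $W^D$.

For $g\in G$ let $\mathcal B_g$ be the fixed point variety of $g$ in $\mathcal B$, and let $d(g)=\dim\mathcal B_g$. We use three standard facts.

(a) *For $g\in D$ we have $\dim Z_G(g)=2d(g)+\dim V$* [Sp82, II.1.14, II.10.15].

(b) *$G$ has finitely many unipotent classes* [Sp82, I.4.1].

(c) *If $s\in G$ is semisimple, then $\mathcal B_s\neq\emptyset$ and each $B\in\mathcal B_s$ has a maximal torus normalized by $s$* [St68, §7]. *The group $H=Z_G(s)$ is reductive, and $B\mapsto B\cap H^0$ maps each connected component of $\mathcal B_s$ isomorphically onto the flag variety of $H^0$* [Sp82, II.1.17].

**1.2.** We recall how $E_g$ is defined. Let $\tilde D=\{(g,B);\ g\in D,\ B\in\mathcal B_g\}$. The projection $\pi:\tilde D\to D$ is small and is generically a Galois covering with group $W^D$. The fibre over a general $y\in S$ is $\{(y,wB_0w^{-1});\ w\in W^D\}$. Hence $W^D$ acts on $\pi_*\bar{\mathbf Q}_l$.

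Let $D_{un}$ be the set of unipotent elements of $D$. Let $u\in D_{un}$ have class $C$, and put $d=d(u)$. Springer theory ([L84], [L04, §8], [S04]) gives:

(a) *The $Z_{G^0}(u)$-invariants in $H^{2d}(\mathcal B_u)$ form an irreducible $W^D$-module $E_u$. Its multiplicity in $\pi_*\bar{\mathbf Q}_l|_{D_{un}}$ is $IC(\bar C)[-2d]$, where $IC(\bar C)|_C=\bar{\mathbf Q}_l$. In particular $E_u$ determines $C$.*

Now let $g\in D$ be arbitrary. Put $s=g_s$, $u=g_u$, $H=Z_G(s)$. After conjugation, $g$ normalizes $B_0$ and $s$ normalizes $T$. Then $T'=T\cap H^0$ is a maximal torus of $H^0$, and the inclusion $N_{H^0}(T')\subset N_{G^0}(T)$ embeds the Weyl group $W'$ of $H^0$ in $W$. Let $D'$ be the component of $H$ containing $u$. We have $W'^{D'}\subset W^D$, and (a), applied to $H$, gives a representation $E'$ of $W'^{D'}$. By definition
$$E_g=j_{W'^{D'}}^{W^D}(E').$$
This is the only constituent $E$ of the induced representation with $b_E\le b_{E'}$; it occurs once and $b_E=b_{E'}$ [LS79, 3.2]. The definition requires that $E'$ occur just once in degree $b_{E'}$, which we shall see in the next proof.

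A character $\chi$ of $T$ defines an equivariant line bundle $L_\chi$ on $\mathcal B$, with $T$ acting by $\chi$ on the fibre at $B_0$. The *volume polynomial* of an irreducible closed subvariety $Y\subset\mathcal B$ is the polynomial on $X$ given by
$$v_Y(\chi)=\int_Yc_1(L_\chi)^{\dim Y}.$$
It is nonzero, because some $L_\chi$ is ample.

**Proposition 1.3.** *Let $g\in D$, and let $Y$ be an irreducible component of $\mathcal B_g$ of dimension $d=d(g)$. Then $v_Y$ is a polynomial on $V$, and the $W^D$-module which it generates is isomorphic to $E_g$. Moreover $b_{E_g}=d$.*

We have $g^*L_{\gamma\chi}\cong L_\chi$, and $g$ is the identity on $Y$. So $c_1(L_\chi)|_Y$ depends only on the image of $\chi$ in $V$. This gives the first assertion.

Suppose that $g$ is unipotent, and put $\tilde D_{un}=\pi^{-1}(D_{un})$. Extending scalars in $X$ and $V$ to $\bar{\mathbf Q}_l$, we show:

(a) *Chern classes give a $W^D$-equivariant isomorphism $\operatorname{Sym}V\cong H^*_{G^0}(\tilde D_{un})$.*

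Let $\operatorname{ch}:\operatorname{Sym}X\to H^*_{G^0}(\tilde D)$ be the Chern class map. For $y\in S$, restriction to the $T_1$-fixed point $(y,B_0)$ is a map
$$\rho:H^*_{G^0}(\tilde D)\to H^*_{T_1}(\mathrm{pt})=\operatorname{Sym}V .$$
It does not depend on $y$, since $S$ is connected, and $\rho\circ\operatorname{ch}$ is the natural surjection. We use two choices of $y$.

If $y$ is general, $w\in W^D$ moves $(y,B_0)$ to $(y,wB_0w^{-1})$. Therefore $\rho(w\cdot\operatorname{ch}f)=w\cdot\rho(\operatorname{ch}f)$ for all $f\in\operatorname{Sym}X$.

We can also take $y$ unipotent: conjugate $g$ into $N_G(B_0)\cap D=US$ and project to $S$. The unipotent elements of $US$ are then those of $UT_2y$, and $T_2y$ is a single $T$-orbit with stabilizer $T^\gamma$. Thus
$$H^*_{G^0}(\tilde D_{un})=H^*_{B_0}(UT_2y)=H_T^*(T_2y)=H^*_{T_1}(\mathrm{pt}).$$
This identifies $\rho$ with restriction to $\tilde D_{un}$, which commutes with $W^D$. Now (a) follows.

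By (a) and 1.2(a), the multiplicity of $E_g$ in $\operatorname{Sym}^iV$ is $\dim H^{2i-2d}_{G^0}(\bar C,IC(\bar C))$, where $C$ is the class of $g$. This is $0$ for $i<d$ and $1$ for $i=d$. So $b_{E_g}=d$, and $E_g$ occurs once in that degree.

The restriction map $\operatorname{Sym}^dV\to H^{2d}(\mathcal B_g)$ is $W^D$-equivariant, and its image lies in the $Z_{G^0}(g)$-invariants, that is, in $E_g$. Viewed as a linear form on $\operatorname{Sym}^dV$, the polynomial $v_Y$ is this map followed by $\int_Y$. Hence $v_Y$ lies in a copy of $E_g^*\cong E_g$. This settles the unipotent case.

For arbitrary $g$ use the notation of 1.2, conjugating so that $B_0\in Y$. The component of $\mathcal B_s$ through $B_0$ contains $Y$ and is stable under $u$. By 1.1(c) it is the flag variety of $H^0$, and $Y$ becomes a component $Y'$ of maximal dimension of the fixed point variety of $u$. We have $v_Y(\chi)=v_{Y'}(\chi|_{T'})$.

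Restriction to $T'$ identifies $V$ with its analogue for $(H,D')$, since $s$ and $u$ act on $X$ by powers of $\gamma$ with product $\gamma$. By the unipotent case, $v_Y$ generates under $W'^{D'}$ a copy of $E'$, and $b_{E'}=d$. The $W^D$-module generated by $v_Y$ is thus a nonzero quotient of the representation induced from $E'$. It consists of polynomials of degree $b_{E'}$, so it is $j(E')$. The proposition is proved.

**1.4.** Let $\Delta$ be the Dynkin diagram of $G^0$. The proposition gives the following reductions.

(a) *$E_g$ and $d(g)$ are unchanged by extension of $k$, and depend only on the automorphism of the adjoint group $G^0_{ad}$ induced by $g$.*

So we may replace $(G,D)$ by the *adjoint pair* $(G^0_{ad}\rtimes\langle\theta\rangle,\ G^0_{ad}\theta)$ of type $(\Delta,\gamma)$, where $\theta$ is the pinned automorphism inducing $\gamma$. In (b) and (c) all pairs are adjoint.

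(b) *If $(\Delta,\gamma)$ is a disjoint union of two diagrams with automorphism, then $D=D_1\times D_2$, $d(g_1,g_2)=d(g_1)+d(g_2)$ and $E_{(g_1,g_2)}=E_{g_1}\boxtimes E_{g_2}$.*

Indeed $v_{Y_1\times Y_2}$ is a positive multiple of $v_{Y_1}v_{Y_2}$.

(c) *Suppose that $\gamma$ permutes the simple factors $G_1,\dots,G_m$ of $G^0$ cyclically. Then $g\mapsto g^m|_{G_1}$ is a smooth map of $D$ onto a component of $\operatorname{Aut}G_1$, and it preserves $d(g)$ and $E_g$.*

Indeed the first projection maps $\mathcal B_g$ isomorphically onto the fixed point variety of $g^m|_{G_1}$. The spaces $V$ and the groups $W^D$ on the two sides are the same, and so are the volume polynomials.

We shall also need:

(d) *Every element of $\mathcal S_2(G,D)$ is $E_g$ for some $g$ with $g_s$ of finite order.*

Given $g\in D$, let $M$ be the closure of the group generated by $g_s$; it is diagonalizable. Fix a faithful representation of $G$. The elements of $M^0g_s$ having the same eigenspaces as $g_s$ form a nonempty open set, so one of them, $s'$, has finite order. Then $Z_G(s')=Z_G(g_s)$, and $E_{s'g_u}=E_g$ by the definition.

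**1.5.** An automorphism $\gamma$ of a Weyl group $W$, preserving the set of simple reflections, is *ordinary* if no two simple reflections in one $\gamma$-orbit have a product of order greater than $3$. We can now state the result.

**Theorem 1.6** (Lusztig [L21, 1.15]). *Each Weyl group $W$ with an ordinary automorphism $\gamma$ has a canonical set $\mathcal S_2(W,\gamma)$ of irreducible representations of $W^\gamma$ with the following property. For every algebraically closed field and every pair $(G,D)$ over it which gives rise to $(W,\gamma)$, we have $\mathcal S_2(G,D)=\mathcal S_2(W,\gamma)$.*

## 2. Bipartitions

**2.1.** We use the conventions of [L15]. A bipartition of $n$ is a sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ with sum $n$ such that $\alpha=(\lambda_1,\lambda_3,\dots)$ and $\beta=(\lambda_2,\lambda_4,\dots)$ are partitions. It has *excess* $(e,e')$ if $\lambda_{j+1}-\lambda_j$ is at most $e$ for odd $j$ and at most $e'$ for even $j$. Such bipartitions form the set $BP^n_{e,e'}$. Under termwise addition, excesses add.

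Divide variables $z_1,\dots,z_n$ into blocks whose sizes are the column lengths of $\alpha$ and of $\beta$. Multiply together the $z_i^2-z_j^2$ for $i<j$ in the same block and all the variables in the blocks of $\beta$. Let $[\lambda]$ be the span of the translates of this product under signed permutations. The spaces $[\lambda]$ are the irreducible representations of $W(B_n)$, each in its lowest degree [M72]. The columns of a sum of two partitions are the columns of the summands. So, on disjoint sets of variables,
$$[\lambda']\cdot[\lambda'']\subset[\lambda'+\lambda''].\tag{a}$$

If $\lambda$ has excess $(0,e')$, then $\alpha_i\ge\beta_i$ for all $i$, so the unordered pair $\{\alpha,\beta\}$ determines $\lambda$. The restrictions of these $[\lambda]$ to $W(D_n)$, $n\geq1$, are therefore pairwise disjoint, and they are still in lowest degree. They are irreducible unless $\alpha=\beta$. In that case there are two distinct constituents, exchanged by $W(B_n)$.

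The next lemma is the substance of [L21, 2.3, 2.4]. A closed formula replaces the induction used there.

**Lemma 2.2.** *If $m=e+e'>0$, a bipartition $\lambda$ of excess $(e,e')$ is a sum of $e$ bipartitions of excess $(1,0)$ and $e'$ bipartitions of excess $(0,1)$.*

For $0\le r<m$ put $\epsilon_r=\lfloor(e+r)/m\rfloor\in\{0,1\}$ and
$$\lambda^r_j=\Big\lfloor\frac{\lambda_j+e+r}{m}\Big\rfloor-\epsilon_r\quad(j\text{ odd}),\qquad\lambda^r_j=\Big\lfloor\frac{\lambda_j+r}{m}\Big\rfloor\quad(j\text{ even}).$$
Both expressions are nondecreasing in $\lambda_j$ and vanish at $0$, so $\lambda^r$ is a bipartition. It has excess $(\epsilon_r,1-\epsilon_r)$, because $\lambda_{j+1}\le\lambda_j+e$ for odd $j$ and $\lambda_{j+1}+e\le\lambda_j+m$ for even $j$. Hermite's identity $\sum_r\lfloor(i+r)/m\rfloor=i$ gives $\sum_r\epsilon_r=e$ and $\sum_r\lambda^r=\lambda$. The lemma follows.

**2.3.** Let $c\in\{0,\pm1,\pm2\}$. An element of $M^n_c$ is a partition $\nu$ of $2n+\max(c,0)$ in which some of the values taken by the parts are *marked*, subject to three conditions:

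- marked values are congruent to $c$ modulo $2$;
- unmarked values have even multiplicity;
- the number $\ell$ of parts is odd if $c>0$ and even if $c<0$.

The following construction is modelled on the combinatorics of [LS85], [MS04] and [L15, §3].

**Lemma 2.4.** *There is an injection $M_c^n\to BP^n_{2+c,2-c}$. For $c=-2$, it sends partitions whose parts are all even and unmarked to bipartitions with $\alpha=\beta$.*

Extend $\nu$ by infinitely many zeros, marked if $c=0$ and unmarked otherwise. Group the unmarked terms into consecutive pairs $(i,i)$. Replace each pair by $(i^-,i^+)$, the nearest integers congruent to $c$ modulo $2$ strictly below and strictly above $i$. Call the resulting sequence $y$. We have $y_j<y_{j+1}$ exactly when $j,j+1$ is a pair, and then $y_{j+1}-y_j\le4$. So $y$ determines $\nu$ and its marking.

We show that $y_j\ge y_{j+2}$. If $j$ begins a pair, then $y_{j+2}<\nu_j$, so $y_{j+2}\le\nu_j^-=y_j$. If $j+2$ ends a pair, then $y_j>\nu_{j+2}$, so $y_j\ge\nu_{j+2}^+=y_{j+2}$. In the remaining cases $y_j\ge\nu_j\ge\nu_{j+2}\ge y_{j+2}$.

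Put $\lambda_j=(y_j+(-1)^jc)/2$. The parity condition on $\ell$ gives $\lambda_j=0$ for $j>\ell$, and $\sum\lambda_j=n$. The inequalities for $y$ now show that $\lambda\in BP^n_{2+c,2-c}$. In the case of the last assertion, $\lambda_j=\nu_j/2$ for all $j$. The lemma is proved.

## 3. Counting unipotent classes

**3.1.** Let $p$ be a prime. In this section $\Delta$ is connected and $\gamma$ has order $1$ or $p$. Consider the adjoint pair of type $(\Delta,\gamma)$ over algebraically closed fields $k$ and $K$ of characteristics $p$ and $0$. Let $N_p$ be the number of unipotent classes in $D(k)$, and put
$$\mathcal E_p=\{E_g;\ g\in D(K),\ \text{the order of }g_s\text{ is a power of }p\}.$$

**Proposition 3.2.** *We have $N_p\le|\mathcal E_p|$.*

The proof occupies 3.3–3.5.

**3.3.** Suppose that $p=2$ and that the type is in the table below. By 1.4(a) we may work in the classical group shown. The nonidentity component of $GL_m.2$ is the set of nondegenerate bilinear forms.

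| type | $G$ | $c$ | $Z_G(s)^0$ over $K$ |
|---|---|---|---|
| $C_n$ | $Sp_{2n}$ | $0$ | $Sp_{2a}\times Sp_{2a'}$ |
| $B_n$ | $SO_{2n+1}$ | $0$ | $SO_{2a+1}\times SO_{2a'}$ |
| $D_n$ | $SO_{2n}$ | $-2$ | $SO_{2a}\times SO_{2a'}$ |
| ${}^2D_{n+1}$ | $O_{2n+2}$ | $2$ | $SO_{2a+1}\times SO_{2a'+1}$ |
| ${}^2A_{2n}$ | $GL_{2n+1}.2$ | $1$ | $SO_{2a+1}\times Sp_{2a'}$ |
| ${}^2A_{2n-1}$ | $GL_{2n}.2$ | $-1$ | $SO_{2a}\times Sp_{2a'}$ |

Whenever $a+a'=n$, there is $s\in D(K)$ with $s^4=1$ and the centralizer shown. In the first four rows take $s$ with eigenvalues $\pm1$. In the last two take the sum of a symmetric and an alternating form. The group $W^D$ acts on the standard coordinates of a maximal torus of $Z_G(s)^0$ as $W(B_n)$, or as $W(D_n)$ in type $D_n$.

We quote two results.

(a) *In characteristic $2$ the unipotent classes in $D$ are parametrized by $M^n_c$, except that in type $D_n$ a partition whose parts are all even and unmarked gives two classes.*

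See [Sp82, I.2.6, I.2.7], or the summary in [AHN, 2.2]. The marked values are the $i>0$ with $\epsilon(i)=1$ there.

(b) *In characteristic $0$, the representations $E_u$, for $u$ unipotent in $Sp_{2a}$, $SO_{2a+1}$, $SO_{2a}$, are the constituents under the Weyl group of the $[\lambda]$ with $\lambda$ in $BP^a_{1,1}$, $BP^a_{2,0}$, $BP^a_{0,2}$ respectively.*

See [L84] and [L15, 3.4, 3.6].

Let $\lambda\in BP^n_{2+c,2-c}$. Group its four summands from Lemma 2.2 into two pairs, so that $\lambda=\lambda'+\lambda''$ with the excesses which (b) prescribes for the two factors in the last column. Take $a=|\lambda'|$ and $a'=|\lambda''|$, and take a unipotent $u\in Z_G(s)^0$ corresponding to $(\lambda',\lambda'')$. By 2.1(a), the $j$-induced representation $E_{su}$ is a constituent of $[\lambda]$.

Outside type $D_n$ this gives $|\mathcal E_2|\ge|BP^n_{2+c,2-c}|\ge|M^n_c|=N_2$, by Lemma 2.4 and (a). In type $D_n$ the set $\mathcal E_2$ is stable under conjugation by $O_{2n}$, so it contains both constituents of $[\lambda]$ when $\alpha=\beta$. The last assertion of Lemma 2.4 then accounts for the split classes.

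**3.4.** There remain two cases with $\gamma\neq1$. For ${}^3D_4$ we have $N_3=5$, and for ${}^2E_6$ we have $N_2=17$; see [Sp82] or [LLS]. Over $K$, the group $Z_G(\theta)^0$ has type $G_2$, resp. $F_4$, and its Weyl group is all of $W^D$. By 1.2(a) its unipotent classes give $5$, resp. $16$, distinct representations $E_{\theta u}\in\mathcal E_p$.

We need one more for ${}^2E_6$. Take an involution $s\in D(K)$ with centralizer of type $C_4$, and take $u$ in the minimal unipotent class of that centralizer, of dimension $8$. Then $b_{E_{su}}=d(su)=16-4=12$. This representation is new, since $F_4$ has no unipotent class of dimension $48-2\cdot12=24$.

**3.5.** Finally let $\gamma=1$, excluding the cases in 3.3. Let $N_0$ be the number of unipotent classes over $K$. These classes give $N_0$ distinct elements of $\mathcal E_p$. By the classification of unipotent classes ([Sp82], [LiS]), $N_p=N_0$ except in five cases:

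| type | $p$ | $N_p-N_0$ | further elements of $\mathcal E_p$ |
|---|---|---|---|
| $G_2$ | $3$ | $1$ | $1_3$ |
| $F_4$ | $2$ | $4$ | $9_6,\ 4_7,\ 4_8,\ 2_{16}$ |
| $E_7$ | $2$ | $1$ | $84_{15}$ |
| $E_8$ | $2$ | $4$ | $1050_{10},\ 840_{14},\ 168_{24},\ 972_{32}$ |
| $E_8$ | $3$ | $1$ | $175_{12}$ |

A representation is given here by its dimension, with its $b$-invariant as subscript. The last column is the Weyl group computation [L15, 1.5(k)]; the sets $\mathcal S_1$ appearing there are the sets of $E_u$ in characteristic $0$, by [L09]. It lists representations which are $j$-induced from some $E_u$ for the centralizer of an element of $p$-power order, and which are not among the $N_0$ already found. This completes the proof of Proposition 3.2.

## 4. Proof of Theorem 1.6

**4.1.** Let $k$ have characteristic $p>0$. Let $K$ be an algebraic closure of the fraction field of the Witt ring of $k$, and let $\mathcal O$ be the integral closure of the Witt ring in $K$. Then $\mathcal O$ is a union of complete discrete valuation rings with residue field $k$, and each scheme below is defined over one of them. We use two general facts about $\mathcal O$-schemes of finite type.

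(a) *The closure of an irreducible closed subvariety $Y$ of the generic fibre is flat over $\mathcal O$. Its special fibre is empty or of pure dimension $\dim Y$. If the ambient scheme is projective, this fibre is nonempty, and its cycle has the same intersection numbers with line bundles as $Y$* [F, 20.3].

(b) *Every $k$-point of a flat scheme lifts to an $\mathcal O$-point* [Liu, 10.1.36].

The adjoint pair of type $(\Delta,\gamma)$ is defined over $\mathbf Z$. Since $\theta$ permutes a basis of the characters of $T$, each $T^{\theta^i}$ is a split torus. From 1.1(c) and $T=T_1T_2$, applied to the component $G^0\theta^i$, we obtain over any algebraically closed field:

(c) *In an adjoint pair, a semisimple $s\in G$ with $s^m=1$ is $G^0$-conjugate to some $t\theta^i$ with $t\in T^{\theta^i}$, $t^m=1$, $\theta^{im}=1$.*

Now let $\mathbf G$ be any smooth affine group scheme over $\mathcal O$ whose identity component $\mathbf G^0$ is reductive. A point $x\in\mathbf G(\mathcal O)$ has a generic value $x_K$ and a reduction $x_k$. They induce the same automorphism of the based root datum, so their components have the same $W^D$ and the same $V$. We call $x$ *equidimensional* if $d(x_K)=d(x_k)$. By 1.1(a) this means that the centralizers of $x_K$ and $x_k$ have the same dimension.

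**Lemma 4.2.** *For $x\in\mathbf G(\mathcal O)$ we have $d(x_K)\le d(x_k)$. If $x$ is equidimensional, then $E_{x_K}=E_{x_k}$.*

Let $Y$ be a component of $\mathcal B_{x_K}$ of dimension $d(x_K)$. Its closure in the flag scheme is fixed pointwise by $x$. By 4.1(a) we get $v_Y=\sum m_iv_{Y_i}$, a nonempty sum in which the $Y_i\subset\mathcal B_{x_k}$ are irreducible of dimension $d(x_K)$. This gives the inequality.

If equality holds, Proposition 1.3 applies both to $Y$ and to the $Y_i$. The nonzero polynomial $v_Y$ is then isotypic of type $E_{x_K}$ and also of type $E_{x_k}$. The lemma follows.

**Lemma 4.3.** *Let $(\mathbf G,\mathbf D)$ be an adjoint pair over $\mathcal O$, and let $g\in\mathbf D(K)$ satisfy $g_s^m=1$. There is an equidimensional $x\in\mathbf D(\mathcal O)$ such that $x_K$ lies in the class of $g$ and $x_k^m$ is unipotent.*

Let $C$ be the class of $g$ and let $\mathbf C$ be its closure in $\mathbf D$. It is stable under $\mathbf G^0$. Since $K$ has characteristic $0$, the generic fibre $\mathbf C_K$ contains $g_s$. By 4.1(c) it contains an element $t\theta$ with $t^m=1$, and this is an $\mathcal O$-point. Hence $\mathbf C_k$ is nonempty, of dimension $\dim C$.

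The condition that $y^m$ be unipotent is closed, so it holds for all $y\in\mathbf C_k$. By 4.1(c), and by 1.1(b) applied to $Z_G(y_s)$, only finitely many classes satisfy this condition. So some $y\in\mathbf C(k)$ has a class of dimension $\dim C$.

Lift $y$ to $x\in\mathbf C(\mathcal O)$ by 4.1(b). By Lemma 4.2 the class of $x_K$ has dimension at least $\dim C$. As it lies in the closure of $C$, it equals $C$. The lemma is proved.

**Lemma 4.4.** *For any $\mathbf G$ as in 4.1, every unipotent $u\in\mathbf G(k)$ has an equidimensional lift.*

Choose any lift $x_0$ of $u$. Conjugation is a flat map from $\mathbf G^0x_0$ onto a component of $\operatorname{Aut}(\mathbf G^0_{ad})$. Applying 4.1(b) to its fibres, we see that every lift of the image of $u$ comes from a lift of $u$. By 1.4(a) we may therefore assume that $u\in\mathbf D(k)$ for an adjoint pair. In the same way 1.4(b),(c) allow us to assume that $\Delta$ is connected. Since $u$ is unipotent, $\gamma$ then has order $1$ or $p$.

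By Lemmas 4.3 and 4.2, each $E\in\mathcal E_p$ equals $E_{x_k}$ for an equidimensional $x$ with $x_k$ unipotent. Distinct $E$ come from distinct classes. So at least $|\mathcal E_p|$ unipotent classes of $\mathbf D(k)$ contain an element with an equidimensional lift, and by Proposition 3.2 all of them do. Since $\mathbf G^0(\mathcal O)\to\mathbf G^0(k)$ is onto, $u$ itself has such a lift.

**Lemma 4.5.** *Let $(\mathbf G,\mathbf D)$ be an adjoint pair over $\mathcal O$. Every $g\in\mathbf D(k)$ with $g_s$ of finite order has an equidimensional lift.*

The order of $g_s$ is prime to $p$. By 4.1(c), after conjugating $g$ we can lift $g_s$ to an element $s\in\mathbf G(\mathcal O)$ of the same order. Its centralizer $\mathbf H$ is smooth [CGP, A.8.10], and $\mathbf H^0$ is reductive by 1.1(c) and [Con, 3.1.3].

By Lemma 4.4, $g_u$ has a lift $h\in\mathbf H(\mathcal O)$ which is equidimensional in $\mathbf H$. Then $x=sh$ lifts $g$, and
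$$\dim Z_{\mathbf G_K}(x_K)\ge\dim Z_{\mathbf H_K}(h_K)=\dim Z_{\mathbf H_k}(g_u)=\dim Z_{\mathbf G_k}(g).$$
Lemma 4.2 gives the opposite inequality, so $x$ is equidimensional.

**4.6.** We now prove the theorem. By 1.4(a) it suffices to consider adjoint pairs. We first show:

(a) *For a given $(\Delta,\gamma)$, the set $\mathcal S_2(G,D)$ does not depend on the field.*

In characteristic $0$, each representation in the set is $E_g$ for some $g$ defined over $\bar{\mathbf Q}$. Indeed $g_s$ can be so chosen by 1.4(d) and 4.1(c), and each of the finitely many unipotent classes of $Z_G(g_s)$ has a $\bar{\mathbf Q}$-point. Thus all fields of characteristic $0$ give the same set.

Now let $k$ and $K$ be as in 4.1. In view of 1.4(d) and Lemma 4.2, the set over $K$ is contained in the set over $k$ by Lemma 4.3. The reverse inclusion holds by Lemma 4.5. This proves (a).

A Dynkin diagram for $(W,\gamma)$ is a $\gamma$-invariant orientation of the multiple edges of the Coxeter graph. One exists when $\gamma$ is ordinary, since no power of $\gamma$ reverses such an edge. We show:

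(b) *$\mathcal S_2(G,D)$ does not depend on the orientation.*

By 1.4(b),(c) we may assume that $\Delta$ is connected and has a multiple edge, so that $\gamma=1$. By (a) we may take $p\in\{2,3\}$ equal to the multiplicity of that edge. The groups for the two orientations are then related by a bijective special isogeny which induces the identity on $W$ [St67, Theorem 28]. It gives a finite bijective map of flag varieties matching the varieties $\mathcal B_g$, and a $W$-isomorphism between the two spaces $X$. By the projection formula, the volume polynomials correspond up to positive scalars. So the isogeny preserves $E_g$, by Proposition 1.3. This proves (b).

Define $\mathcal S_2(W,\gamma)$ to be the common value given by (a) and (b). It involves no choice and has the required property. The theorem is proved.

## 5. Further remarks

**5.1.** In the setting of 3.1, the proof of Lemma 4.4 shows that $\{E_u;\ u\in D(k)\text{ unipotent}\}=\mathcal E_p$. Hence equality holds in Proposition 3.2, and the injection of Lemma 2.4 is bijective in the cases of 3.3. The description of these Springer representations in bad characteristic, which is an input in [L15] and [L21], is thus a consequence here.

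**5.2.** Sections 2 and 3 are used only at the end of the proof of Lemma 4.4. In particular the inclusion of the characteristic $0$ set in the characteristic $p$ set does not depend on them. A direct construction of the lifts in Lemma 4.4 would make both sections unnecessary; we do not know one.
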